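# Sharp Talagrand, Poincaré and hypercontractive inequalities along Schrödinger bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Zhu proved a sharp Poincaré inequality along the Wasserstein geodesic between two strongly log-concave measures. Gozlan, Malamut and Waldspurger strengthened it to Talagrand's inequality. We prove both inequalities with the optimal constant for the Schrödinger bridge at every noise level $\varepsilon\ge0$, and we characterize equality in the Poincaré bound. The geodesic is the case $\varepsilon=0$. The main step extends Nelson's hypercontractivity theorem, with the Gaussian exponents, to every entropic optimal coupling of strongly log-concave measures. We also disprove two other natural strengthenings: there is no uniform logarithmic Sobolev inequality along geodesics, and no uniform Poincaré inequality for barycenters of three measures. The latter answers a question of Han and Zhu.

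## 1. Introduction

Write $H$ for relative entropy. For a probability measure $\mu$ on $\mathbb R^n$, let $C_P(\mu)$, $C_T(\mu)$, $C_{LS}(\mu)$ be the best constants in
$$\operatorname{Var}_\mu f\le C_P\!\int|\nabla f|^2d\mu,\qquad W_2^2(\nu,\mu)\le 2C_T\,H(\nu|\mu),\qquad \operatorname{Ent}_\mu f^2\le 2C_{LS}\!\int|\nabla f|^2d\mu ,$$
where $f\in C_c^1$ and $\nu$ is any probability measure. One has $C_P\le C_T\le C_{LS}$ [OV, GL].

A measure $e^{-V}dx$ is *$\kappa$-strongly log-concave* if $V:\mathbb R^n\to(-\infty,\infty]$ is lower semicontinuous and $V-\kappa|x|^2/2$ is convex. Throughout, $\mu_0,\mu_1$ are $\kappa_0$- and $\kappa_1$-strongly log-concave probability measures, with $\kappa_i>0$, and $\sigma_i=\kappa_i^{-1/2}$.

For $\varepsilon\ge0$, the *entropic plan* $\pi^\varepsilon$ is the unique coupling of $\mu_0,\mu_1$ minimizing
$$\int\tfrac12|x-y|^2d\pi+\varepsilon H(\pi|\mu_0\otimes\mu_1),$$
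the last term being omitted when $\varepsilon=0$. The Schrödinger bridge has time marginals
$$\mu_t^\varepsilon=\operatorname{Law}\big((1-t)X+tY+\sqrt{\varepsilon t(1-t)}\,Z\big),\qquad 0\le t\le1,$$
where $(X,Y)\sim\pi^\varepsilon$ and $Z$ is an independent standard Gaussian vector. Thus $(\mu_t^0)$ is the Wasserstein geodesic.

### Previous results

Answering a question of Aishwarya and Rotem, Han and Zhu [HZ] proved
$$C_P(\mu_t^0)\le((1-t)\sigma_0+t\sigma_1)^2$$
and characterized equality. They asked whether the analogous bound holds for Wasserstein barycenters. The strongest improvement I know is due to Gozlan, Malamut and Waldspurger [GMW, Theorem 2.1], who proved the same bound for $C_T(\mu_t^0)$. Both proofs use that $\pi^0$ lies on the graph of an invertible map, which fails for $\varepsilon>0$.

For $\varepsilon>0$, Conforti [Co] proved a logarithmic Sobolev inequality for $\pi^\varepsilon$, allowing certain nonconvex potentials. It rests on convexity estimates for the Schrödinger potentials which, like those of [CP], involve an upper Hessian bound at one endpoint. No upper bound is assumed here.

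### New results

Define $r\in(0,1]$ and $C_{t,\varepsilon}$ by
$$\frac1r-r=\frac{\varepsilon}{\sigma_0\sigma_1},\qquad C_{t,\varepsilon}=(1-t)^2\sigma_0^2+t^2\sigma_1^2+t(1-t)\sqrt{4\sigma_0^2\sigma_1^2+\varepsilon^2}.$$

**Theorem 1.** *For all $\varepsilon\ge0$ and $t\in[0,1]$,*
$$C_P(\mu_t^\varepsilon)\le C_T(\mu_t^\varepsilon)\le C_{t,\varepsilon},\tag{1}$$
*with equality when $\mu_i=N(0,\sigma_i^2I)$. Moreover, for $f\in C_c^1$ and $a=\int\nabla f\,d\mu_t^\varepsilon$,*
$$\operatorname{Var}_{\mu_t^\varepsilon}f\le C_{t,\varepsilon}\int|\nabla f|^2d\mu_t^\varepsilon-\frac{\varepsilon t(1-t)}2\int|\nabla f-a|^2d\mu_t^\varepsilon.\tag{2}$$
*For $0<t<1$, one has $C_P(\mu_t^\varepsilon)=C_{t,\varepsilon}$ if and only if there is a unit vector $e$ such that each $\mu_i$ is the product of a Gaussian of variance $\sigma_i^2$ on $\mathbb Re$ and a measure on $e^\perp$.*

Since $C_{t,0}=((1-t)\sigma_0+t\sigma_1)^2$, the case $\varepsilon=0$ consists of the results of [HZ] and [GMW]. The case $\varepsilon>0$ is new. It comes from the following theorem about the plan itself.

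Call $(\theta_0,\theta_1)\in(0,1)^2$ *admissible* if
$$(1-\theta_0)(1-\theta_1)\ge r^2\theta_0\theta_1 .$$

**Theorem 2.** *Let $\varepsilon\ge0$, let $(\theta_0,\theta_1)$ be admissible, and let $\nu$ be a probability measure on $\mathbb R^n\times\mathbb R^n$ with marginals $\alpha,\beta$.*

*(a) One has $\theta_0H(\alpha|\mu_0)+\theta_1H(\beta|\mu_1)\le H(\nu|\pi^\varepsilon)$.*

*(b) There is a coupling of $(X,Y)\sim\nu$ and $(X',Y')\sim\pi^\varepsilon$ with*
$$\theta_0\kappa_0\,\mathbb E|X-X'|^2+\theta_1\kappa_1\,\mathbb E|Y-Y'|^2\le2H(\nu|\pi^\varepsilon).$$

*(c) If $\varepsilon>0$, then for $f\in C_c^1(\mathbb R^{2n})$,*
$$\operatorname{Ent}_{\pi^\varepsilon}f^2\le\frac2{1-r}\int\big(\sigma_0^2|\nabla_xf|^2+\sigma_1^2|\nabla_yf|^2\big)d\pi^\varepsilon .$$

*The range of $(\theta_0,\theta_1)$ in (a) and (b) is optimal. For every $\varepsilon>0$, the constant in (c) is optimal up to a factor $2$.*

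Part (a) is the entropy form of hypercontractivity [CC]. Applying it to $\nu\propto f(x)g(y)\pi^\varepsilon$, for bounded positive $f,g$, and using the Gibbs variational principle gives
$$\int f(x)g(y)\,d\pi^\varepsilon\le\|f\|_{L^{1/\theta_0}(\mu_0)}\|g\|_{L^{1/\theta_1}(\mu_1)}.\tag{3}$$
Equivalently, for $(X,Y)\sim\pi^\varepsilon$ and $p,q>1$,
$$\|\mathbb E[f(X)|Y]\|_q\le\|f(X)\|_p\qquad\text{whenever }p-1\ge r^2(q-1).$$
For Gaussian marginals this is Nelson's theorem [Ne].

One might instead try to strengthen the Han–Zhu theorem by replacing $C_P$ with $C_{LS}$, or by allowing more than two measures. Both fail, whatever constant is allowed.

**Theorem 3.** *(a) For every $t\in(0,1)$, the constant $C_{LS}(\mu_t^0)$ is unbounded over pairs of $1$-strongly log-concave measures on $\mathbb R^2$.*

*(b) For any positive weights $\lambda_1,\lambda_2,\lambda_3$ with sum $1$, the Poincaré constant of the Wasserstein barycenter is unbounded over triples of $1$-strongly log-concave measures on $\mathbb R^2$.*

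Part (b) answers [HZ, Question 1.7] negatively. The dimension is minimal in both parts. On the line, these interpolants and barycenters are images of the Gaussian under averages of monotone $1$-Lipschitz maps, so they satisfy $C_{LS}\le1$.

**Method.** We prove Theorem 2(a) by showing that its deficit decreases under two steps of the Gibbs sampler of $\pi^\varepsilon$. For (b), we pass from $\nu$ to $\pi^\varepsilon$ through a plan with mixed marginals $(\mu_0,\beta)$. This idea is taken from [GMW], where the intermediate plan is a Brenier plan.

## 2. Preliminaries

We use the following standard facts for marginals with finite second moments [Nu, GNB, Lé].

* The entropic plan is the unique coupling whose density with respect to the product of its marginals has the form $e^{x\cdot y/\varepsilon}a(x)b(y)$. For compactly supported marginals, $\log a$ and $\log b$ are bounded on the supports.
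* For fixed $\varepsilon>0$, convergence of the marginals in $W_2$ implies weak convergence of the entropic plans.
* If the optimal plan $\pi^0$ is unique, then $\pi^\varepsilon\to\pi^0$ weakly as $\varepsilon\to0$.

Optimal couplings of conditional laws are always chosen measurably [Vi, Corollary 5.22]. We write $\|\cdot\|$ for the $L^2$ norm of a random vector.

### Reduction to compact supports

The inequalities of Theorem 2 pass to weak limits $\pi_j\to\pi$ of the reference plan. This is immediate for (c).

For (a) and (b), first let $\nu\propto e^w\pi$ with $w$ bounded and continuous, and put $\nu_j\propto e^w\pi_j$. Then $\nu_j\to\nu$ weakly and $H(\nu_j|\pi_j)\to H(\nu|\pi)$. Relative entropy and optimal transport cost are jointly lower semicontinuous, so the inequalities hold for $\nu$. Any $\nu$ of finite entropy is a limit of such measures, in total variation and with convergence of the entropy. To see this, truncate its density above and below, and approximate in $L^1$ by continuous functions with the same bounds.

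Conditioning $\mu_i$ on a large ball preserves strong log-concavity. A pair admissible for $\varepsilon=0$ is admissible for all $\varepsilon>0$. **In Sections 2–4 we may therefore assume that $\varepsilon>0$ and that both marginals have compact support.**

### Normalization

Substitute $x=\sqrt{\varepsilon\sigma_0/\sigma_1}\,\tilde x$ and $y=\sqrt{\varepsilon\sigma_1/\sigma_0}\,\tilde y$, and drop the tildes. Both marginals become $\kappa$-strongly log-concave, where
$$\kappa=\frac1r-r,$$
and the statements of Theorem 2 keep their form with $\kappa_0=\kappa_1=\kappa$. The plan becomes
$$\pi(dx,dy)=e^{x\cdot y-\varphi(x)-\psi(y)}\mu_0(dx)\mu_1(dy),$$
where
$$\varphi(x)=\log\int e^{x\cdot y-\psi(y)}d\mu_1(y),\qquad \psi(y)=\log\int e^{x\cdot y-\varphi(x)}d\mu_0(x).$$
These functions are smooth and convex. The conditional laws of $\pi$ are
$$P_y(dx)=e^{x\cdot y-\varphi(x)-\psi(y)}\mu_0(dx),\qquad Q_x(dy)=e^{x\cdot y-\varphi(x)-\psi(y)}\mu_1(dy).$$
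They are $\kappa$-strongly log-concave, with means $\nabla\psi(y)$ and $\nabla\varphi(x)$ respectively. Write
$$D_\varphi(x,x')=\varphi(x)-\varphi(x')-\nabla\varphi(x')\cdot(x-x'),$$
and define $D_\psi$ in the same way.

### Three tools

Each statement below has a mirror version in which the two coordinates are exchanged. We use both versions.

First, let $\rho$ be a probability measure with mean $m$. Integrating $\log(dQ_x/dQ_{x'})$ against $\rho$ gives
$$H(\rho|Q_{x'})=H(\rho|Q_x)+(m-\nabla\varphi(x))\cdot(x-x')+D_\varphi(x',x).\tag{4}$$
In particular,
$$H(Q_x|Q_{x'})=D_\varphi(x',x).\tag{5}$$

Second, let $X$ be measurable with respect to a $\sigma$-field $\mathcal G$, and let $\rho$ be the conditional law of $Y$ given $\mathcal G$. Data processing, the chain rule and convexity of $H(\cdot|Q_X)$ give
$$H(\operatorname{Law}Y|\mu_1)\le H(\operatorname{Law}(X,Y)|\pi)\le H(\operatorname{Law}X|\mu_0)+\mathbb E\,H(\rho|Q_X).\tag{6}$$

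The third tool is the known transport inequality with Bregman cost [BL, CE]. We include its short proof because we need it for a specific coupling.

**Lemma 4.** *If $(S,S')$ is a $W_2$-optimal coupling of $\rho$ and $P_y$, then*
$$H(\rho|P_y)\ge\frac\kappa2\|S-S'\|^2+\mathbb E\,D_\varphi(S,S').$$

*Proof.* Assume the entropy is finite. Write $P_y=e^{-U}dx$ and $S_s=(1-s)S'+sS$. McCann's displacement convexity of $\int\rho\log\rho$ [Mc] gives
$$0\le H(\operatorname{Law}S_s|P_y)\le sH(\rho|P_y)-\mathbb E\big[(1-s)U(S')+sU(S)-U(S_s)\big].$$
The function $U-\varphi-\kappa|x|^2/2$ is convex. So the bracket is at least
$$\frac\kappa2s(1-s)|S-S'|^2+(1-s)\varphi(S')+s\varphi(S)-\varphi(S_s).$$
Divide by $s$ and let $s\to0$. ∎

Let $(X_0,Y_0)\sim\nu$, where $H(\nu|\pi)<\infty$ and $Y_0\sim\beta$. Conditionally on $Y_0$, couple $X_0$ optimally with $X_1\sim P_{Y_0}$. The chain rule and Lemma 4 give
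$$H(\nu|\pi)-H(\beta|\mu_1)\ge\frac\kappa2\|X_0-X_1\|^2+\mathbb E\,D_\varphi(X_0,X_1).\tag{7}$$
As written, (4)–(7) use no property of the second marginal $\mu_1$ other than compact support.

## 3. Hypercontractivity: proof of Theorem 2(a)

Put $\tau=\theta_0+\theta_1-1$. If $\tau\le0$, the claim follows from data processing. So assume $\tau>0$ and $H(\nu|\pi)<\infty$.

Starting from $\alpha_0=\alpha$ and $\beta_0=\beta$, define
$$\alpha_{k+1}=\int P_y\,d\beta_k(y),\qquad\beta_{k+1}=\int Q_x\,d\alpha_k(x).$$
Let $u_k=H(\alpha_k|\mu_0)$ and $v_k=H(\beta_k|\mu_1)$. Let $h_k$ be the minimum of $H(\cdot|\pi)$ over couplings of $\alpha_k$ and $\beta_k$. These numbers are finite, by data processing and because $\log\big(d\pi/d(\mu_0\otimes\mu_1)\big)$ is bounded. The minimum is attained by compactness and lower semicontinuity. Set
$$F_k=h_k-\theta_0u_k-\theta_1v_k.$$
It suffices to prove $F_0\ge0$, so we may take $\nu$ to attain $h_0$. The main point is to show that $F_0\ge F_2$.

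### Step 1. Two chains of couplings

Take $(X_0,Y_0,X_1)$ as in (7). Given these variables, let $(Y_1,Y_2)$ be an optimal coupling of $Q_{X_0}$ and $Q_{X_1}$. Then $X_k\sim\alpha_k$ and $Y_k\sim\beta_k$. Put
$$b_0=\|X_0-X_1\|,\qquad b_1=\|Y_1-Y_2\|,$$
$$B=\mathbb ED_\varphi(X_0,X_1),\qquad B^*=\mathbb ED_\varphi(X_1,X_0),\qquad B'=\mathbb ED_\psi(Y_2,Y_1).$$
We claim that
$$h_0-v_0\ge\frac\kappa2b_0^2+B,\qquad B\ge\frac\kappa2b_1^2+B',\qquad B'\ge h_2-v_2.\tag{8}$$

The first inequality is (7). For the second, (5) gives $B=\mathbb EH(Q_{X_1}|Q_{X_0})$, and Lemma 4 applies. For the third, (5) gives $B'=\mathbb EH(P_{Y_1}|P_{Y_2})$. Given $(Y_1,Y_2)$, sample $\tilde X\sim P_{Y_1}$. The pair $(\tilde X,Y_2)$ has marginals $\alpha_2,\beta_2$, so (6) gives $h_2\le v_2+B'$.

Next, $\nabla\varphi(X_0)-\nabla\varphi(X_1)$ is a conditional expectation of $Y_1-Y_2$, so its norm is at most $b_1$. Hence
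$$B+B^*=\mathbb E\big[(X_0-X_1)\cdot(\nabla\varphi(X_0)-\nabla\varphi(X_1))\big]\le b_0b_1.\tag{9}$$

Now make the mirror construction. Let $(\bar X_0,\bar Y_0)\sim\nu$. Given $\bar X_0$, couple $\bar Y_0$ optimally with $\bar Y_1\sim Q_{\bar X_0}$. Given these variables, let $(\bar X_1,\bar X_2)$ be an optimal coupling of $P_{\bar Y_0}$ and $P_{\bar Y_1}$. Put
$$a_0=\|\bar Y_0-\bar Y_1\|,\qquad a_1=\|\bar X_1-\bar X_2\|,$$
$$A=\mathbb ED_\psi(\bar Y_0,\bar Y_1),\qquad A^*=\mathbb ED_\psi(\bar Y_1,\bar Y_0).$$
The same arguments give $\|\nabla\psi(\bar Y_0)-\nabla\psi(\bar Y_1)\|\le a_1$ and
$$h_0-u_0\ge\frac\kappa2a_0^2+A,\qquad A\ge\frac\kappa2a_1^2+h_2-u_2,\qquad A+A^*\le a_0a_1.\tag{10}$$

### Step 2. Two inequalities linking the chains

Let $\nu_x$ be the conditional law of $y$ given $x$ under $\nu$, and let $m(x)$ be its mean. Since
$$m(\bar X_0)-\nabla\varphi(\bar X_0)=\mathbb E[\bar Y_0-\bar Y_1|\bar X_0],$$
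the norm of $m-\nabla\varphi$ in $L^2(\alpha_0)$ is at most $a_0$.

Given $(X_0,X_1)$, sample a new variable $\tilde Y\sim\nu_{X_0}$. Its law is $\beta_0$. Apply (6) to $(X_1,\tilde Y)$, and then (4) with $x=X_0$ and $x'=X_1$. Since $\mathbb EH(\nu_{X_0}|Q_{X_0})=h_0-u_0$, we get
$$v_0\le u_1+\mathbb EH(\nu_{X_0}|Q_{X_1})\le u_1+(h_0-u_0)+a_0b_0+B^*.\tag{11}$$

Both $\bar Y_1$ and $Y_1$ have law $\beta_1$. Glue the pairs $(\bar Y_0,\bar Y_1)$ and $(Y_1,Y_2)$ so that $\bar Y_1=Y_1$. Given the resulting triple, sample $\hat X\sim P_{\bar Y_0}$. Its law is $\alpha_1$. Apply the mirror of (6) to $(\hat X,Y_2)$, and then the mirror of (4):
$$\begin{aligned}u_1&\le v_2+\mathbb EH(P_{\bar Y_0}|P_{Y_2})\\
&=v_2+\mathbb EH(P_{\bar Y_0}|P_{Y_1})+\mathbb E\big[(\nabla\psi(\bar Y_0)-\nabla\psi(Y_1))\cdot(Y_1-Y_2)\big]+\mathbb ED_\psi(Y_2,Y_1)\\
&\le v_2+A^*+a_1b_1+B'.\end{aligned}\tag{12}$$

Adding (11) and (12) eliminates $u_1$:
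$$u_0+v_0-h_0\le v_2+a_0b_0+a_1b_1+A^*+B^*+B'.\tag{13}$$
By (8)–(10),
$$B^*+B'\le b_0b_1-\frac\kappa2b_1^2,\qquad A^*\le a_0a_1-\frac\kappa2a_1^2-h_2+u_2.\tag{14}$$

### Step 3. Monotonicity

For a sequence $w$, write $\Delta w=w_0-w_2$. Set $\xi=b_0+a_1$ and $\eta=a_0+b_1$. From (10), (8) and (13)–(14), respectively,
$$\begin{aligned}\Delta(h-u)&\ge\tfrac\kappa2(a_0^2+a_1^2),\\
\Delta(h-v)&\ge\tfrac\kappa2(b_0^2+b_1^2),\\
\Delta(h-u-v)&\ge\tfrac\kappa2(a_1^2+b_1^2)-\xi\eta.\end{aligned}$$
Add these with the positive weights $1-\theta_1$, $1-\theta_0$ and $\tau$. This gives
$$\Delta F\ge\frac\kappa2\big[(1-\theta_0)b_0^2+\theta_0a_1^2+(1-\theta_1)a_0^2+\theta_1b_1^2\big]-\tau\xi\eta.$$
Use $(1-\theta)b^2+\theta a^2\ge\theta(1-\theta)(a+b)^2$ twice, followed by the arithmetic–geometric mean inequality:
$$\Delta F\ge\Big(\kappa\sqrt{\theta_0\theta_1(1-\theta_0)(1-\theta_1)}-\tau\Big)\xi\eta.$$
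The coefficient is nonnegative. Indeed, admissibility and $\kappa r=1-r^2$ give
$$\kappa\sqrt{\theta_0\theta_1(1-\theta_0)(1-\theta_1)}\ge(1-r^2)\theta_0\theta_1\ge\theta_0\theta_1-(1-\theta_0)(1-\theta_1)=\tau.$$
Thus $F_0\ge F_2$. Iterating,
$$F_0\ge F_{2k}\ge-u_{2k}-v_{2k}.$$

### Step 4. Passage to the limit

By compactness of the supports, $P_y\ge c\mu_0$ for some $c\in(0,1)$ and all $y\in\operatorname{supp}\mu_1$. Write $P_y=c\mu_0+(1-c)R_y$. The Markov kernel $R$ sends $\mu_1$ to $\mu_0$. Convexity and data processing give $u_{k+1}\le(1-c)v_k$. The same argument applies to $Q$, so $u_k,v_k\to0$. Hence $F_0\ge0$. ∎

## 4. The rest of Theorem 2

### Proof of (b)

For a compactly supported coupling $\nu$ of $\alpha,\beta$, put
$$J(\nu)=H(\nu|\alpha\otimes\beta)-\int x\cdot y\,d\nu,\qquad \operatorname{exc}(\nu)=J(\nu)-\min J.$$
The minimum is over couplings of $\alpha,\beta$, and is attained at their entropic plan. Directly from the form of $\pi$,
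$$H(\nu|\pi)=J(\nu)+H(\alpha|\mu_0)+H(\beta|\mu_1)+\int\varphi\,d\alpha+\int\psi\,d\beta.\tag{15}$$
The same formula holds for any other entropic plan, with its own marginals and potentials.

**Lemma 5.** *Suppose that $J(\nu)$ and $H(\alpha|\mu_0)$ are finite. Let $\hat\pi$ be the entropic plan of $(\mu_0,\beta)$. There is a triple $(X,X',Y)$ such that $(X,Y)\sim\nu$, $(X',Y)\sim\hat\pi$, and*
$$\frac\kappa2\|X-X'\|^2\le H(\alpha|\mu_0)+\operatorname{exc}(\nu).$$

*Proof.* Mark the potentials and conditional laws of $\hat\pi$ by hats. Its first marginal is $\kappa$-strongly log-concave, so (4)–(7) apply to it. Its second marginal agrees with that of $\nu$. Hence (7) supplies a triple with the required laws and
$$H(\nu|\hat\pi)\ge\frac\kappa2\|X-X'\|^2+\mathbb ED_{\hat\varphi}(X,X').$$
Given $(X,X')$, sample $\tilde Y\sim\hat Q_{X'}$. Since $X'\sim\mu_0$, we have $\tilde Y\sim\beta$. Thus $\tilde\nu=\operatorname{Law}(X,\tilde Y)$ has the same marginals as $\nu$. By (5) and (6),
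$$H(\tilde\nu|\hat\pi)\le H(\alpha|\mu_0)+\mathbb ED_{\hat\varphi}(X,X').$$
By (15) for $\hat\pi$,
$$H(\nu|\hat\pi)-H(\tilde\nu|\hat\pi)=J(\nu)-J(\tilde\nu)\le\operatorname{exc}(\nu).$$
Combining the three displays proves the lemma. ∎

Now let $H(\nu|\pi)<\infty$, and take $(X,X',Y)$ from Lemma 5. Apply the mirror of Lemma 5 to the coupling $\hat\pi$. It has excess zero and first marginal $\mu_0$, and the entropic plan of $(\mu_0,\mu_1)$ is $\pi$. After gluing along $(X',Y)$, we obtain $Y'$ with
$$(X',Y')\sim\pi,\qquad\frac\kappa2\|Y-Y'\|^2\le H(\beta|\mu_1).$$
In the notation of Section 3, (15) gives $\operatorname{exc}(\nu)=H(\nu|\pi)-h_0$. Part (a) therefore yields
$$\frac\kappa2\big(\theta_0\|X-X'\|^2+\theta_1\|Y-Y'\|^2\big)\le\theta_0u_0+\theta_1v_0+\operatorname{exc}(\nu)\le h_0+\operatorname{exc}(\nu)=H(\nu|\pi).\qquad∎$$

### Proof of (c)

Normalize $f$ so that $\nu=f^2\pi$ is a probability measure. Part (a) with $\theta_0=\theta_1=1/(1+r)$ gives
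$$\begin{aligned}(1-r)H(\nu|\pi)&\le\big[H(\nu|\pi)-H(\beta|\mu_1)\big]+\big[H(\nu|\pi)-H(\alpha|\mu_0)\big]\\
&=\int\operatorname{Ent}_{P_y}f^2\,d\mu_1(y)+\int\operatorname{Ent}_{Q_x}f^2\,d\mu_0(x).\end{aligned}$$
By the Bakry–Émery theorem (see [BL]), $P_y$ and $Q_x$ have $C_{LS}\le1/\kappa$. This proves (c). ∎

### Optimality

**Parts (a) and (b).** In the original variables, take $\mu_i=N(0,\sigma_i^2I)$. The Gaussian coupling with cross-covariance $r\sigma_0\sigma_1I$ has cross term
$$\frac{r\,x\cdot y}{(1-r^2)\sigma_0\sigma_1}=\frac{x\cdot y}\varepsilon$$
in its log-density, so it is $\pi^\varepsilon$. Let $\nu$ be its translate by $(a\sigma_0e,b\sigma_1e)$, with $|e|=1$. Either (a) or (b) forces
$$\theta_0a^2+\theta_1b^2\le\frac{a^2-2rab+b^2}{1-r^2}\qquad\text{for all }a,b\in\mathbb R.$$
This is equivalent to admissibility. When $\varepsilon=0$, translates with $a=b$ force $\theta_0+\theta_1\le1$, which is again admissibility.

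**Part (c).** Work in the normalized variables and fix $\kappa$. It is enough to treat $n=1$, since entropic plans of products are products. Suppose (c) always holds with $K$ in place of $1/(1-r)$. Take
$$\mu_0=\mu_1\propto e^{-\ell x-\kappa x^2/2}\mathbf 1_{[0,\ell]}(x)\,dx,\qquad\ell\to\infty.$$
The derivatives $\varphi',\psi'$ are means of measures on $[0,\ell]$, so they are nonnegative. For $x\le\ell$, the law $Q_x$ therefore has a nonincreasing density with respect to $e^{-\kappa y^2/2}\mathbf 1_{y\ge0}\,dy$. It follows that $0\le\varphi'\le\kappa^{-1/2}$ on $[0,\ell]$, and likewise for $\psi'$. The defining formula for $\varphi(0)$ then gives $\varphi(x)+\psi(y)=O(\ell)$ on $[0,\ell]^2$.

Write $\pi=e^{-U}dx\,dy$. On the square $(\ell-1,\ell)^2$,
$$U=(1+\kappa)\ell^2+O(\ell),\qquad\nabla U=(\kappa\ell,\kappa\ell)+O(1).$$
Let $\chi$ be a translate of a fixed smooth function with $\int\chi^2=1$, compactly supported in this square. For $f=\chi e^{U/2}$,
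$$\operatorname{Ent}_\pi f^2=(1+\kappa)\ell^2+O(\ell),\qquad\int|\nabla f|^2d\pi=\tfrac12\kappa^2\ell^2+O(\ell).$$
Hence $K\ge1+1/\kappa$. On the other hand, $1/(1-r)=1+(1+r)/\kappa\le2(1+1/\kappa)$. ∎

## 5. Proof of Theorem 1

We return to the original variables and to general marginals. The cases $t=0,1$ are classical, so let $0<t<1$. Put
$$c_0=(1-t)\sigma_0,\qquad c_1=t\sigma_1,\qquad s=\sqrt{\varepsilon t(1-t)},$$
$$\frac1{\theta_0}=1+\frac{rc_1}{c_0},\qquad\frac1{\theta_1}=1+\frac{rc_0}{c_1}.$$
The pair $(\theta_0,\theta_1)$ is admissible. Since $2r\sigma_0\sigma_1+\varepsilon=\sqrt{4\sigma_0^2\sigma_1^2+\varepsilon^2}$,
$$\frac{c_0^2}{\theta_0}+\frac{c_1^2}{\theta_1}+s^2=c_0^2+c_1^2+2rc_0c_1+s^2=C_{t,\varepsilon}.\tag{16}$$

**Proof of (1).** The standard Gaussian has $C_T=1$, and Talagrand's inequality tensorizes [GL]. By Theorem 2(b), the measure $\pi^\varepsilon\otimes N(0,I)$ therefore has $C_T\le1$ for the norm
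$$\big(\theta_0\kappa_0|x|^2+\theta_1\kappa_1|y|^2+|z|^2\big)^{1/2}.$$
By (16) and Cauchy–Schwarz, the map $\Lambda(x,y,z)=(1-t)x+ty+sz$ is $\sqrt{C_{t,\varepsilon}}$-Lipschitz for this norm. It pushes the product measure to $\mu_t^\varepsilon$. A density $\rho$ with respect to $\mu_t^\varepsilon$ lifts to the density $\rho\circ\Lambda$, which has the same entropy. This proves (1).

For $\mu_i=N(0,\sigma_i^2I)$, Section 4 and (16) show that $\mu_t^\varepsilon=N(0,C_{t,\varepsilon}I)$, so equality holds.

**Proof of (2).** The implication from Talagrand's inequality to Poincaré's, applied to Theorem 2(b), gives
$$\operatorname{Var}_{\pi^\varepsilon}g\le\mathcal E(g):=\int\Big(\frac{\sigma_0^2}{\theta_0}|\nabla_xg|^2+\frac{\sigma_1^2}{\theta_1}|\nabla_yg|^2\Big)d\pi^\varepsilon.$$
By cutoff, this holds for all $C^1$ functions with bounded gradient.

Expand $f\circ\Lambda=\sum_{k\in\mathbb N^n}g_k(x,y)\mathrm{He}_k(z)$ in orthonormal Hermite polynomials. Parseval's identity and (16) give
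$$\begin{aligned}
C_{t,\varepsilon}\int|\nabla f|^2d\mu_t^\varepsilon&=\sum_k\big(\mathcal E(g_k)+|k|\,\|g_k\|^2\big),\\
\operatorname{Var}_{\mu_t^\varepsilon}f&=\operatorname{Var}g_0+\sum_{|k|\ge1}\|g_k\|^2,\\
s^2\int|\nabla f-a|^2d\mu_t^\varepsilon&=\sum_{|k|=1}\operatorname{Var}g_k+\sum_{|k|\ge2}|k|\,\|g_k\|^2.
\end{aligned}$$
Here norms and variances of $g_k$ refer to $\pi^\varepsilon$. Subtract the second line from the first. Use $\mathcal E(g_k)\ge\operatorname{Var}g_k$ for $|k|\le1$, and $|k|-1\ge|k|/2$ for $|k|\ge2$. The difference is at least half the third line, which is (2).

**The equality case.** For $\varepsilon=0$ this is [HZ, Theorem 1.4]. Let $\varepsilon>0$ and suppose $C_P(\mu_t^\varepsilon)=C_{t,\varepsilon}$.

Choose $f_j$ with $\int|\nabla f_j|^2d\mu_t^\varepsilon=1$ and $\operatorname{Var}f_j\to C_{t,\varepsilon}$. By (2), a subsequence of $\nabla f_j$ converges in $L^2(\mu_t^\varepsilon)$ to a constant unit vector $e$. The Poincaré inequality for $f_j-e\cdot x$ then gives
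$$\operatorname{Var}_{\mu_t^\varepsilon}(e\cdot x)=C_{t,\varepsilon}.$$
For $(X,Y)\sim\pi^\varepsilon$, set $S_0=e\cdot X/\sigma_0$ and $S_1=e\cdot Y/\sigma_1$. By (16), the last identity says
$$c_0^2\operatorname{Var}S_0+c_1^2\operatorname{Var}S_1+2c_0c_1\operatorname{Cov}(S_0,S_1)=c_0^2+c_1^2+2rc_0c_1.$$
The endpoint Poincaré inequalities give $\operatorname{Var}S_i\le1$. Expanding (3) to second order around constants, with $\theta_0=\theta_1=1/(1+r)$, gives
$$\operatorname{Cov}(f(X),g(Y))\le\frac r2\big(\operatorname{Var}f(X)+\operatorname{Var}g(Y)\big)$$
for bounded $f,g$, and hence for square-integrable $f,g$. So $\operatorname{Cov}(S_0,S_1)\le r$, and both variances must equal $1$.

We finish as in [HZ]. The function $e\cdot x$ is a null vector of the nonnegative quadratic form $\int|\nabla f|^2d\mu_i-\kappa_i\operatorname{Var}_{\mu_i}f$. Thus, with $m_i$ the mean of $\mu_i$,
$$\int e\cdot\nabla g\,d\mu_i=\kappa_i\int e\cdot(x-m_i)\,g\,d\mu_i$$
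for all $C^1$ functions $g$ with bounded gradient. Take $g=\exp\big(\mathrm i(\lambda e+\zeta)\cdot(x-m_i)\big)$ with $\zeta\perp e$. The characteristic function $\chi_i(\lambda,\zeta)=\int g\,d\mu_i$ satisfies $\partial_\lambda\chi_i=-\sigma_i^2\lambda\chi_i$. Therefore
$$\chi_i(\lambda,\zeta)=e^{-\sigma_i^2\lambda^2/2}\chi_i(0,\zeta),$$
which is the required factorization.

Conversely, suppose both marginals factor in this way. The product of the entropic plans of the factors has the form that characterizes $\pi^\varepsilon$. Hence $\mu_t^\varepsilon$ has a Gaussian factor of variance $C_{t,\varepsilon}$, and equality holds. ∎

## 6. Proof of Theorem 3

We make the measures very anisotropic, so that optimal couplings converge to monotone rearrangements of single coordinates. This device is related to the convergence of Brenier maps to Knothe maps [CGS]. Below, $c,C>0$ may depend on $t$ or on the weights, but not on the large parameter $L$.

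Both $C_P$ and $C_{LS}$ are lower semicontinuous under weak convergence, because their test functions lie in $C_c^1$. It therefore suffices to find weak limits of interpolants or barycenters with large constants.

### Two elementary estimates

Let $\gamma$ be the standard Gaussian density on $\mathbb R$ and $\Gamma(z)=\int_z^\infty\gamma$. Let $S$ be a real random variable whose density $p$ is continuous and positive on an open interval and zero outside it. Put $\bar F(s)=\mathbb P(S>s)$.

The increasing $C^1$ map $G$ defined by $\Gamma(G(s))=\bar F(s)$ makes $G(S)$ standard Gaussian. Among couplings of $S$ with a standard Gaussian $Z$, the unique maximizer of $\mathbb E[ZS]$ is $Z=G(S)$. The standard bounds $z\le\gamma(z)/\Gamma(z)\le1+z_+$ and $\Gamma(z)\le e^{-z_+^2/2}$ give
$$G'(s)=\frac{p(s)}{\bar F(s)}\,\frac{\Gamma(G(s))}{\gamma(G(s))}\ge\frac{p(s)/\bar F(s)}{1+\sqrt{2\log(1/\bar F(s))}}.\tag{17}$$

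Next, let $Y$ be a random vector in $\mathbb R^2$. Suppose its density is positive and varies by a factor at most $C$ on a rectangle $R=I_1\times I_2$, and put $\omega=\mathbb P(Y\in R)$. Let $T_1,T_2$ be increasing $C^1$ maps with $|I_i|\,T_i'\ge d>0$ on $I_i$. Then $m=\operatorname{Law}(T_1(Y_1),T_2(Y_2))$ satisfies
$$C_P(m)\ge c\,d^2(1-\omega),\qquad C_{LS}(m)\ge c\,d^2\log(1/\omega).\tag{18}$$
To see this, rescale a fixed bump function to $R$ and transfer it by $(T_1,T_2)$. The resulting $f\in C_c^1$ is supported in a set of $m$-measure at most $\omega$, and
$$\int f^2dm\ge c\,\omega,\qquad\int|\nabla f|^2dm\le Cd^{-2}\omega.$$
Cauchy–Schwarz gives $\operatorname{Var}_mf\ge(1-\omega)\int f^2dm$. Jensen's inequality gives $\operatorname{Ent}_mf^2\ge\log(1/\omega)\int f^2dm$. This proves (18).

### Proof of (a)

Let $Y$ be a standard Gaussian vector in $\mathbb R^2$ conditioned on the half-plane
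$$K=\{y_2\ge L^4(y_1-L^3)\}.$$
This half-plane has Gaussian measure at least $1/2$. Let $G$ be the map above for $S=Y_1$, and let $Z$ be a standard Gaussian vector. For $0<\delta\le1$, the measures
$$\mu_0=\operatorname{Law}(Z_1,\delta^2Z_2),\qquad\mu_1=\operatorname{Law}(\delta Y_1,Y_2)$$
are $1$-strongly log-concave.

Their optimal coupling corresponds to a coupling of $Z$ and $Y$ maximizing $\mathbb E[Z_1Y_1+\delta Z_2Y_2]$. The couplings of $Z$ and $Y$ form a compact set on which both expectations are continuous. As $\delta\to0$, every limit point therefore maximizes $\mathbb E[Z_1Y_1]$, and so has $Z_1=G(Y_1)$. Thus
$$\mu_t^0\longrightarrow m_L:=\operatorname{Law}\big((1-t)G(Y_1),\,tY_2\big)\quad\text{weakly}.$$

Take
$$I_1=[L^3+L^{-3},\,L^3+2L^{-3}],\qquad I_2=[2L,\,2L+L^{-1}].$$
The rectangle $R=I_1\times I_2$ lies in $K$. The function $|y|^2$ has oscillation at most $C$ on $R$, and $\log(1/\omega)\ge cL^6$.

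The density of $Y_1$ is $p(s)\propto\gamma(s)\,\Gamma(L^4(s-L^3))$. For $s\ge\min I_1$, the argument of $\Gamma$ is at least $L$, so $-(\log p)'(s)\ge L^5$. Hence $p/\bar F\ge L^5$ on $I_1$.

The rectangle $[L^3+2L^{-3},L^3+3L^{-3}]\times[3L,3L+1]$ also lies in $K$. It shows that $\bar F\ge e^{-CL^6}$ on $I_1$. By (17), $G'\ge cL^2$ on $I_1$.

So (18) applies with $d=c/L$, and gives $C_{LS}(m_L)\ge cL^4$. Let $L\to\infty$. ∎

### Proof of (b)

We use the following theorem of Agueh and Carlier [AC]. The barycenter of absolutely continuous measures with finite second moments is unique. It is the law of $\sum_i\lambda_iX_i$ under any coupling of those measures that maximizes $\sum_{i<j}\lambda_i\lambda_j\mathbb E[X_i\cdot X_j]$.

Let $Y$ have density $M^{-1}e^{-U(y)-|y|^2/(2L^2)}$ on $[-4L,2]^2$, where $M$ is the normalizing constant and
$$U(y)=\max\{y_1+y_2,\ L(y_1-3),\ L(y_2-3)\}.$$
This law is $L^{-2}$-strongly log-concave. Its two coordinates have the same distribution. Let $p,\bar F,G$ refer to that distribution.

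Let $(Z_1,Z_1')$ and $(Z_2,Z_2')$ each be standard Gaussian in $\mathbb R^2$. For $0<\delta\le1/L$, the laws of
$$X_1=(Z_1,\delta^2Z_1'),\qquad X_2=(\delta^2Z_2',Z_2),\qquad X_3=\delta Y$$
are $1$-strongly log-concave. Uniformly over all couplings,
$$\frac1\delta\sum_{i<j}\lambda_i\lambda_j\mathbb E[X_i\cdot X_j]=\lambda_1\lambda_3\mathbb E[Z_1Y_1]+\lambda_2\lambda_3\mathbb E[Z_2Y_2]+O(\delta).$$
The two expectations on the right can be maximized simultaneously. As in (a), every limit of optimal couplings has $Z_i=G(Y_i)$ for $i=1,2$. As $\delta\to0$, the barycenters therefore converge weakly to
$$m_L=\operatorname{Law}\big(\lambda_1G(Y_1),\,\lambda_2G(Y_2)\big).$$

We estimate $G'$ on $[0,1]$. On the support of $Y$, the factor $e^{-|y|^2/(2L^2)}$ lies in $[e^{-16},1]$. Fix $s\in[0,1]$. For $y_2\in[-4L,-3L-1]$ we have $U(s,y_2)=L(s-3)$. Everywhere, $U(y)\ge L(y_1-3)$. Consequently
$$p(s)\ge\frac{e^{-16}(L-1)}M\,e^{-L(s-3)},\qquad\bar F(s)\le\frac{4L+2}{LM}\,e^{-L(s-3)},\tag{19}$$
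so $p(s)/\bar F(s)\ge cL$.

Since $U\ge y_1+y_2$, we have $M\le e^{8L}$. Since $U\le3$ on $[1,2]\times[0,1]$, it follows that $\bar F(s)\ge e^{-19-8L}$. By (17),
$$G'\ge c\sqrt L\qquad\text{on }[0,1].$$

On $R=[0,1]^2$ we have $U=y_1+y_2$, so the density varies by a bounded factor there, and $\omega\le1/M$. Integrating the first bound in (19) over $[0,1]$ shows that $M\to\infty$. Thus (18) applies with $d=c\sqrt L$ and $\omega\le1/2$, and gives $C_P(m_L)\ge cL$. Let $L\to\infty$. ∎
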